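\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lB}{\lambda_{\mathcal{B}}}
\newcommand{\step}[1]{\smallskip\noindent{\em Step #1.}}

\title[Generic convergence in unbounded domains]{Generic convergence to stable steady states in general unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

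\begin{document}

\begin{abstract}
In a bounded domain, almost every solution of a scalar semilinear parabolic problem converges to a stable steady state. We study what remains of this principle in general unbounded domains, where stability is measured by the generalised principal eigenvalue. For self-adjoint problems in uniformly smooth domains with at most quadratic volume growth, and so in all such planar domains, almost every solution approaches the stable steady states along a set of times of density one. The exponent $2$ is optimal. For every $\e>0$ we construct a problem in a domain of $\R^3$ with volume growth at most $r^{2+\e}$, and an \emph{open} set of initial data whose solutions oscillate forever and have no steady state among their limits.
\end{abstract}

\maketitle

\section{Introduction}

The usual way to predict the fate of a solution of
\begin{equation}\label{RD}
\begin{cases}
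\partial_t u=\Delta u+f(x,u), & t>0,\ x\in\Om\\
\nu\cdot\nabla u=0, & t>0,\ x\in\partial\Om
\end{cases}
\end{equation}
is to find the steady states and to sort them by the sign of the principal eigenvalue of the linearised operator. One then expects to observe the stable states, and nothing else. If $\Om$ is bounded, this is justified by the theory of order-preserving flows of Hirsch~\cite{Hirsch} and Matano~\cite{Matano}, refined in~\cite{Pol89,EHS}.

\begin{theorem}[\cite{Hirsch,Pol89,EHS}]\label{thm:Hirsch}
Let $\Om$ be bounded, let $\Om$ and $f$ be smooth, and assume that all solutions of~\eqref{RD} are bounded. For every $u_0\in C(\overline\Om)$ and almost every $\tau\in\R$, the solution with datum $u_0+\tau$ converges to a steady state whose principal eigenvalue is nonnegative.
\end{theorem}

For general unbounded domains, the linear part of this programme was carried out by Berestycki and Rossi~\cite{BR} under Dirichlet conditions, and by Rossi~\cite{Rossi} under oblique derivative conditions. In~\cite{Rossi} the behaviour near a steady state is related to the sign of a \emph{generalised principal eigenvalue} $\lB$ and of its variants. Conclusions for arbitrary data have been drawn for monostable reactions: see the hair-trigger effect of~\cite{BHN,Rossi} and the uniqueness theory of~\cite{BG,RT}. For a general reaction the underlying question remains. Do the states with $\lB\geq0$ describe the long-time behaviour of typical solutions?

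Theorem~\ref{thm:Hirsch} does not extend as it stands. Orbits are compact only for the locally uniform topology, and fronts may keep arriving from infinity. Already on the line, it is not generic that all limits of a solution are steady states~\cite{ER,Pol15,PP}. The closest positive result is due to Gallay and Slijep\v{c}evi\'c~\cite{GS1,GS2}: in $\R$ and $\R^2$, bounded solutions converge on average to the set of \emph{all} steady states, stable or not. In higher dimensions they exhibit equations with time-periodic solutions. These are individual orbits, and give no information on typical data.

We answer the question in terms of the volume growth of $\Om$. If the growth is at most quadratic, Theorem~\ref{thm:Hirsch} survives after removing a set of times of density zero. For any larger exponent it can fail on an open set of data. Thus a scalar equation, which preserves order and is formally a gradient flow, can sustain oscillations that persist under all uniformly small perturbations of the datum.

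\section{Main results}

We call $\Om\subset\R^d$ \emph{uniformly smooth} if $\partial\Om$ is empty or uniformly of class $C^k$ for every $k$. In such a domain we consider the problem of~\cite{Rossi},
\begin{equation}\label{P}
\begin{cases}
\partial_t u=\Tr(A(x)D^2u)+b(x)\cdot\nabla u+f(x,u), & t>0,\ x\in\Om\\
\cB u:=\beta(x)\cdot\nabla u+\gamma(x)u=0, & t>0,\ x\in\partial\Om,
\end{cases}
\end{equation}
and its self-adjoint case
\begin{equation}\label{Psa}
\begin{cases}
\rho(x)\partial_t u=\nabla\cdot(A(x)\nabla u)+\rho(x)f(x,u), & t>0,\ x\in\Om\\
\nu\cdot A(x)\nabla u=0, & t>0,\ x\in\partial\Om.
\end{cases}
\end{equation}
The standing assumptions are as follows. All coefficients are smooth, and bounded together with their derivatives (for $f$, locally uniformly in $u$). The matrix $A$ is symmetric and uniformly elliptic, $\inf\rho>0$, and $\inf\beta\cdot\nu>0$, where $\nu$ is the exterior normal. Finally, data in $C_b(\overline\Om)$ give bounded solutions. We endow $C_b(\overline\Om)$ with the supremum norm. Given $u_0\in C_b(\overline\Om)$, we write $u^\tau$ for the solution with datum $u_0+\tau$.

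For a bounded steady state $p$, let $\cL_p:=\Tr(AD^2)+b\cdot\nabla+f_u(x,p)$ and
$$\lB(p):=\sup\{\lambda:\ \exists\varphi>0,\ (\cL_p+\lambda)\varphi\leq0\text{ in }\Om,\ \cB\varphi\geq0\text{ on }\partial\Om\}.$$

\subsection{Unstable states}
The first result holds in any dimension and without self-adjointness. We write $\|\cdot\|_K$ for the supremum norm on $K$.

\begin{theorem}\label{thm:unstable}
Consider~\eqref{P}, a datum $u_0$, and a steady state $p$ with $\lB(p)<0$. There are a compact set $K\subset\overline\Om$ and $\delta,\lambda,C>0$ such that, for all $L\geq1$ and $t\geq L+1$,
$$\big|\{\tau\in[0,1]:\ \|u^\tau(t')-p\|_K\leq\delta\ \text{ for all }t'\in[t-L,t]\}\big|\leq Ce^{-\lambda L}.$$
Moreover, for almost every $\tau$, $u^\tau$ does not converge locally uniformly to any steady state with $\lB<0$.
\end{theorem}

\subsection{Generic convergence}
A set $\mathcal T\subset\R_+$ has density one if $|\mathcal T\cap[0,T]|/T\to1$ as $T\to+\infty$.

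\begin{theorem}\label{thm:generic}
Consider~\eqref{Psa} and assume that $|\Om\cap B_r|\leq Cr^2$ for $r\geq1$, which is always true if $d\leq2$. For every $u_0$ and almost every $\tau\in\R$, there is a set $\mathcal T$ of density one with the following property. Every locally uniform limit of $u^\tau(t_n,\cdot)$, with $\mathcal T\ni t_n\to+\infty$, is a steady state $p$ with $\lB(p)\geq0$.
\end{theorem}

By the examples quoted in the introduction, one cannot take $\mathcal T=\R_+$. The theorem turns any classification of stable states into a description of the generic dynamics. Here is one instance; for convex domains, see the classification in~\cite{Nordmann}.

\begin{corollary}\label{cor:plane}
For $\partial_tu=\Delta u+f(u)$ in $\R^2$, each limit in Theorem~\ref{thm:generic} is either a constant $p$ with $f(p)=0\geq f'(p)$, or a strictly monotone function of one Euclidean variable.
\end{corollary}

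\subsection{Robust oscillations}
The growth exponent in Theorem~\ref{thm:generic} is optimal.

\begin{theorem}\label{thm:osc}
For every $\e>0$ there is a problem~\eqref{Psa} satisfying the standing assumptions, set in a domain $\Om\subset\R^3$ with $|\Om\cap B_r|\leq Cr^{2+\e}$ for $r\geq1$, which has the following property. There are $x_*\in\Om$, $T>0$, $i_0\in\mathbb N$ and a nonempty open set $\mathcal O\subset C_b(\overline\Om)$ such that every solution with datum in $\mathcal O$ satisfies
\begin{equation}\label{osc}
(-1)^i\,u(t,x_*)\geq\tfrac12\qquad\text{for all integers }i\geq i_0\text{ and }|t-(i+\tfrac12)T|\leq\tfrac T4.
\end{equation}
In particular, no locally uniform limit of $u(t,\cdot)$ as $t\to+\infty$ is a steady state. Apart from the volume bound, the same holds in every dimension $d\geq3$.
\end{theorem}

So generic convergence holds for the class~\eqref{Psa} if and only if $d\leq2$.

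The domain is a tree of tubes. Bistable fronts of both signs drift along the tubes towards the root. At each junction, the outgoing tube takes the sign of the majority of the incoming ones, which turns several slow square waves into a faster one. The main difficulty is robustness. Infinitely many fronts, launched from arbitrarily far, must arrive with a \emph{bounded} timing error, although their speeds tend to zero. Logic gates made of reacting channels are familiar in the literature on excitable media~\cite{TS}. Our barriers are in the spirit of Fife and McLeod~\cite{FM}, and the entire solutions through a junction are obtained as in~\cite{BHM}.

\begin{remark}
The construction uses both the geometry of $\Om$ and the dependence of the coefficients on $x$. We do not know whether the conclusion of Theorem~\ref{thm:generic} holds for $\partial_tu=\Delta u+f(u)$ in $\R^d$ with $d\geq3$.
\end{remark}

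We freely use the comparison principle, and the parabolic estimates and Harnack inequalities up to the boundary; see~\cite{Lie}.

\section{Unstable steady states}

Fix $u_0$ and $x_0\in\Om$, and restrict to $\tau\in[0,1]$. By comparison, the $u^\tau$ are uniformly bounded. The function $w^\tau:=\partial_\tau u^\tau$ is the positive solution of the problem linearised along $u^\tau$, with datum $1$.

\begin{lemma}\label{lem:w}
There are $c,C>0$ such that, for all $t\geq1$ and $x\in\overline\Om$,
$$\int_0^1w^\tau(t,x)\,d\tau\leq C,\qquad w^\tau(1,x)\geq c,\qquad|\partial_tu^\tau(t,x)|\leq Cw^\tau(t,x).$$
\end{lemma}

\begin{proof}
The integral equals $u^1-u^0$. Let $\chi:\R_+\to[0,1]$ be smooth, constant on $[1,\infty)$, with $\chi(0)=0$ and $\chi'(0)=1$. For $k$ large, the function $\underline w:=\frac12\big(1+\chi(k\operatorname{dist}(\cdot,\partial\Om))\big)$ is bounded in $C^2$ and satisfies $\cB\underline w\leq0$. Then $e^{-Ct}\underline w$ is a subsolution of the linearised problem, which gives the second inequality. Finally, $\partial_tu^\tau$ is bounded at time $1$ and solves the same linear problem as $w^\tau$. The third inequality follows by comparison.
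\end{proof}

\begin{lemma}\label{lem:growth}
If $\lB(p)<0$, there are a compact set $K$ and $\delta,\lambda,c>0$ with the following property. If $L\geq1$, $t\geq L+1$ and $\|u^\tau-p\|_K\leq\delta$ on $[t-L,t]$, then $w^\tau(t,x_0)\geq ce^{\lambda L}$.
\end{lemma}

\begin{proof}
Let $\Om_r$ be the component of $\Om\cap B_r(x_0)$ containing $x_0$. By \cite[Theorem~2.1]{Rossi}, for a.e.\ $r$ the operator $\cL_p$ has a principal eigenvalue in $\Om_r$, under the conditions $\cB=0$ on $\partial\Om$ and $0$ on $\partial B_r(x_0)$, and it tends to $\lB(p)$ as $r\to\infty$. Fix $r$ for which it equals $-2\lambda<0$. Let $0\leq\varphi\leq1$ be a principal eigenfunction and $K:=\overline\Om_r$. Choose $\delta$ so that $f_u(x,u)\geq f_u(x,p)-\lambda$ on $K$ whenever $|u-p|\leq2\delta$.

We drop $\tau$. Let $s\geq1$ be the least time such that $\|u-p\|_K\leq2\delta$ on $[s,t]$. On this interval, $e^{\lambda t'}\varphi$ is a subsolution of the linearised problem in $\Om_r$. Together with the Harnack inequality, this gives
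$$\sup_Kw(t')\leq C\inf_Kw(t'+1)\leq Ce^{-\lambda(t-t')}w(t,x_0),\qquad s\leq t'\leq t-1.$$
If $s=1$, we take $t'=1$ and use $w(1,\cdot)\geq c$. If $s>1$, then $\|u(s)-p\|_K=2\delta$, and Lemma~\ref{lem:w} yields
$$\delta\leq\int_s^{t-L}\|\partial_tu\|_K\,dt'\leq Ce^{-\lambda L}w(t,x_0).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
The estimate follows from Lemmas~\ref{lem:w} and~\ref{lem:growth} and Chebyshev's inequality. If $u^\tau$ converges to a state with $\lB<0$, then $w^\tau(t,x_0)\to+\infty$ by Lemma~\ref{lem:growth}. By Fatou's lemma, this occurs only for a null set of $\tau\in[0,1]$. Replacing $u_0$ with $u_0+j$, $j\in\Z$, covers all $\tau$.
\end{proof}

\section{Domains with quadratic growth}

Theorem~\ref{thm:unstable} alone does not give an almost sure statement, because a solution could make many visits of moderate length to an unstable state. We exclude this by combining Lemma~\ref{lem:growth} with the dissipation estimate of~\cite{GS1,GS2}, which we recall in Step~1.

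\begin{proof}[Proof of Theorem~\ref{thm:generic}]
It suffices to treat $\tau\in[0,1]$. We write $u=u^\tau$ and $w=w^\tau$.

\step1 \emph{Dissipation.}
The function $E:=\frac12\nabla u\cdot A\nabla u-\rho\int_0^uf(x,s)\,ds$ is bounded for $t\geq1$, and so is $\nabla u$. For a compactly supported Lipschitz function $\chi$,
$$\frac d{dt}\int_\Om\chi^2E=-\int_\Om\rho\chi^2(\partial_tu)^2-2\int_\Om\chi\,\partial_tu\,\nabla\chi\cdot A\nabla u\leq-\frac12\int_\Om\rho\chi^2(\partial_tu)^2+C\int_\Om|\nabla\chi|^2.$$
Take $\chi=1$ in $B_{r_0}$, $\chi=0$ outside $B_{T^{1/4}}$, and $\chi$ affine in $\log|x|$ in between. Summing over dyadic annuli, the volume bound gives $\int_\Om|\nabla\chi|^2\leq C/\log T$. Also $\int_\Om\chi^2|E|\leq C\sqrt T$. We integrate in time and use the local $L^2$--$L^\infty$ estimate for the linear problem solved by $\partial_tu$. For every compact $K$ and large $T$, we get
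\begin{equation}\label{diss}
\int_2^T\|\partial_tu\|_K^2\,dt\leq C_K\frac T{\log T}.
\end{equation}

\step2 \emph{The exceptional set.}
By Lemma~\ref{lem:w}, the set of $\tau$ with $\int_1^{2^k}w(t,x_0)\,dt>k^22^k$ has measure at most $Ck^{-2}$. By the Borel--Cantelli lemma, for almost every $\tau$,
\begin{equation}\label{BC}
\int_1^Tw(t,x_0)\,dt\leq CT\log^2T\qquad\text{for large }T.
\end{equation}
We fix such a $\tau$.

\step3 \emph{Unstable states.}
Let $\lB(p)<0$, take $K,\delta,\lambda$ from Lemma~\ref{lem:growth}, and set $L:=\frac4\lambda\log\log T$. Consider a time $t\in[L+2,T]$ with $\|u(t)-p\|_K<\delta/2$. There are two possibilities.

If $\|u-p\|_K\leq\delta$ on $[t-L,t]$, then $w(t,x_0)\geq c\log^4T$. By~\eqref{BC}, these times have measure $O(T/\log^2T)$.

Otherwise, $\int_{t-L}^t\|\partial_tu\|_K^2\geq\delta^2/(4L)$. By~\eqref{diss} and Fubini's theorem, these times have measure $O(L^2T/\log T)$.

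Hence $p$ has a neighbourhood, in the locally uniform topology, which $u$ visits with density zero.

\step4 \emph{Conclusion.}
Let $\psi$ be a limit of $u(t,\cdot)$ that is not a steady state. On the closure of $\{u(t):t\geq1\}$ the topologies of $C^0_{loc}$ and $C^2_{loc}$ coincide. So $\|\partial_tu\|_K\geq c$ for some $K$ whenever $u(t)$ is near $\psi$, and by~\eqref{diss} this happens with density zero.

Thus the limits other than steady states with $\lB\geq0$ are covered by countably many open sets $O_i$, each visited with density zero. A diagonal argument gives a set $\mathcal T$ of density one such that $\{t\in\mathcal T:u(t)\in O_i\}$ is bounded for each $i$. This set has the required property.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
If $\lB(p)\geq0$, there is $\varphi>0$ with $\cL_p\varphi=0$ \cite[Theorem~2.2]{Rossi}. By the planar Liouville theorem of~\cite{BCN}, the bounded solutions $\partial_1p,\partial_2p$ of the same equation are constant multiples of $\varphi$. Hence $p$ is constant, or one-dimensional and strictly monotone. For a constant, $\lB(p)=-f'(p)$.
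\end{proof}

\section{A majority junction}\label{sec:gate}

The rest of the paper proves Theorem~\ref{thm:osc}. We work on Riemannian manifolds with boundary, always under Neumann conditions, and pass to a Euclidean domain in Section~\ref{sec:domain}.

Fix a smooth, odd, nondecreasing function $N$ with $N=1$ on $[\frac12,\infty)$, $N'(0)>1$, and $N(s)>s$ on $(0,1)$. The reaction $N(u)-u$ is bistable and balanced. Let $\Phi$ be the odd increasing solution of $\Phi''-\Phi+N(\Phi)=0$ with limits $\pm1$. It satisfies $0<\Phi'(y)\leq Ce^{-|y|}$. Fix $\e_0\in(0,\frac1{16})$ with
\begin{equation}\label{eps0}
2\e_0\max N'\leq\min\{\Phi'(y):|\Phi(y)|\leq\tfrac34\}.
\end{equation}
Fix also a disc $D\subset\R^2$ whose first nonzero Neumann eigenvalue exceeds $\max N'$.

Let $Q$ be odd and $m\geq1$. A \emph{gate} is a smooth three-dimensional ball, the \emph{chamber}, prolonged by $mQ+1$ \emph{necks} $[0,1]\times D$. The free ends of the necks are the \emph{ports}. One port is the output. The others are grouped into $Q$ inputs of $m$ ports each. The \emph{star} $S$ is obtained by gluing the tube $[0,\infty)\times D$ to the output port, and a tube $(-\infty,0]\times D$ to every other port. We call $y$ the axial coordinate. It increases from the inputs (upstream) to the output (downstream).

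On $S$ we consider an operator
$$\cL_0u=\rho^{-1}\dv(a\nabla u)+(\mu-\theta)u,$$
with smooth coefficients $a,\rho>0$, $\mu\geq0$ and $0\leq\theta\leq1$. On the tubes we prescribe $\mu=0$, $\theta=1$ and
$$a=\rho=\exp(4-4e^{y/4})\ \text{ for }y\leq0,\qquad a=\rho=\exp(4+4e^{-y/4})\ \text{ for }y\geq0.$$
So $\cL_0=\Delta-e^{-|y|/4}\partial_y-1$ there. In the gate, $\theta$ vanishes except in thin \emph{collars} adjacent to the ports. When we speak of the set where the reaction acts, a tube includes its collar, on which we put $y=0$.

Select one input. Its $m$ tubes and the output tube are called \emph{live}, and the other tubes \emph{idle}. Give the $Q-1$ idle inputs signs $\sigma_i=\pm1$ with $\sum\sigma_i=0$. Let $\sigma$ be the function equal to $\sigma_i$ on the tubes of the $i$-th idle input and to $0$ elsewhere. Let $S'$ be the union of the gate and the idle tubes.

\begin{lemma}\label{lem:gate}
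There are $m\in\mathbb N$ and $\Gamma\geq\frac4{3\e_0}(1+\max\Phi')$, independent of $Q$, such that for every odd $Q$ the coefficients in the gate and a number $\eta_0>0$ can be chosen with the following properties.
\begin{enumerate}
\item[$(a)$] There is $\Psi$ with $\inf\Psi>0$ and $-\cL_0\Psi=2$ in $S$, such that $\Psi-2$ and its derivatives decay exponentially along the tubes.
\item[$(b)$] Take any live input, any signs as above, and $X,Z\in[-2,2]$. Let $h^\pm$ be the bounded solution of
$$\cL_0h^\pm=-\theta\sigma\mp(\eta_0+\theta\mathbf 1_{\rm live})\quad\text{in }S'$$
which equals $X$ on the live input ports and $Z$ on the output port. Then
\begin{gather*}
|\partial_yh^\pm|\leq\e_0/32\ \text{ on the live input ports},\\
|\partial_yh^\pm+\Gamma(X-Z)|\leq1\ \text{ on the output port}.
\end{gather*}
Moreover $|h^\pm-\sigma_i|\leq\frac18$ on the idle tubes, and on each live collar $h^\pm$ is within $\frac1{16}$ of its value at the port.
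\end{enumerate}
\end{lemma}

\begin{proof}
On the necks take $\mu=0$ and $a=\rho$ depending only on $y$, with $\int dy/a=1/\kappa$ on each input neck and $\int dy/a=1/(m\kappa)$ on the output neck. In the chamber take $a=\rho+\Lambda\chi$, where $\chi$ is smooth, positive inside the chamber and zero on the necks.

We first compute the limit in which $\Lambda=\infty$, the collars have zero width and $\eta_0=0$. Functions are then constant in the chamber. Let $H$ be the value there. All fluxes are counted per unit area. An input tube has a conductance $\kappa_0:=g'(0)>0$, where $g$ is the bounded solution of $\cL_0g=0$ on $y<0$ with $g(0)=1$. In series with its neck, it has conductance $\kappa':=(1/\kappa+1/\kappa_0)^{-1}$. Choose $\mu$ with $\int\rho\mu=m\kappa'(Q-1)|D|$. The balance of fluxes in the chamber is
$$m\kappa(X-H)+m\kappa(Z-H)+m\kappa'\sum_i(\sigma_i-H)+m\kappa'(Q-1)H=0.$$
As $\sum\sigma_i=0$, the last two terms cancel, and $H=(X+Z)/2$. Therefore:
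\begin{itemize}
\item $|\partial_yh|=\kappa|H-X|\leq2\kappa$ on the live input ports;
\item $\partial_yh=-\frac12e^{-8}m\kappa(X-Z)$ on the output port;
\item $|h-\sigma_i|\leq3\kappa/\kappa_0$ on the idle tubes.
\end{itemize}
Fix $\kappa<\min\{\e_0/64,\kappa_0/24\}$, and then $m$ so large that $\Gamma:=\frac12e^{-8}m\kappa$ is as required. Neither depends on $Q$, and $(b)$ holds in the limit with strict inequalities.

Consider now the form $\int_Sa|\nabla h|^2+\rho(\theta-\mu)h^2$. In the limit, its minimum for given $H$ is at least $(mQ\kappa'-m\kappa'(Q-1))|D|H^2=m\kappa'|D|H^2$. So the limit form is coercive. By Rellich's theorem, the form is uniformly coercive for large $\Lambda$ and thin collars. Then $(-\cL_0)^{-1}$ preserves positivity, and $\Psi:=2+(-\cL_0)^{-1}(2+\cL_02)$ satisfies $(a)$, because $2+\cL_02$ has compact support.

By uniform coercivity, the solutions $h^\pm$ with $\eta_0=0$ converge weakly in $H^1_{loc}$ to the one computed above, as $\Lambda\to\infty$ and the collars shrink. Near the ports $a$ and $\rho$ are fixed. So $W^{2,p}$ estimates, after reflection across the live ports, give convergence in $C^1$ there. The maximum principle gives uniform convergence on the idle tubes. There are finitely many sign patterns and $h^\pm$ is affine in $(X,Z)$, so the convergence is uniform in these data. We fix $\Lambda$ and the collars, and finally take $\eta_0$ small.
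\end{proof}

From now on we fix a large odd integer $q$, to be chosen in Section~\ref{sec:network}, and the gate with $Q=4q+1$. Constants $c,C$ may depend on this gate. Given small speeds
$$0<v:=v_-\leq v_+\leq qv_-,$$
we set $v(y):=v_-$ for $y<0$ and $v(y):=v_+$ for $y\geq0$. We define $\cL:=\cL_0-v(y)\partial_y$ on the tubes, and cut off the new drift smoothly inside the necks. For small $v$ we have $-\cL\Psi\geq1$. We fix $\lambda>0$ with $\lambda\max\Psi\leq\frac12$.

\begin{lemma}[Locality]\label{lem:loc}
Let $|z|\leq C_1$ and $\partial_tz-\cL z\leq\eta$ in $(t-R,t]\times B_R(x)$, with $\eta\geq0$. Then $z(t,x)\leq C(\eta+C_1e^{-cR})$. The same holds if the cylinder is cut at an initial time at which $z\leq\eta$.
\end{lemma}

\begin{proof}
Let $d$ be a smooth function, constant on the gate and depending only on $y$ on the tubes. We take it with bounded derivatives and within bounded distance of $\operatorname{dist}(x,\cdot)$. For small $c$, the function
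$$C\Psi(x')\big(\eta+C_1e^{-\lambda(t'-t+R)}+C_1e^{c(d(x')-R)}\big)$$
is a supersolution that dominates $z$ on the parabolic boundary.
\end{proof}

\section{Fronts through a junction}

We study on $S$ the equation
\begin{equation}\label{star}
\partial_t\phi=\cN[\phi]:=\cL\phi+\theta\,s(x,\phi),\qquad
s(x,\phi):=\begin{cases}N(\phi)&\text{on the live tubes}\\ \sigma_i&\text{on the idle tubes.}\end{cases}
\end{equation}
For $\xi\in\R$ define, on the live tubes outside the gate,
$$w^\pm_\xi:=\Phi(\xi-y)\pm\e(y)e^{-|y|/4},$$
where $\e(y)=\e_0/4$ on the input and $\e(y)=\e_0$ on the output. In $S'$, let $w^\pm_\xi$ be the function $h^\pm$ of Lemma~\ref{lem:gate} with $X=\Phi(\xi)\pm\e_0/4$ and $Z=\Phi(\xi)\pm\e_0$. These functions are continuous and nondecreasing in $\xi$, and $w^-_\xi\leq w^+_\xi$.

\begin{lemma}\label{lem:barriers}
There are positive constants $c_-<c_+$, $M$, $K_0$, $\eta_1$ such that the following hold in the weak sense for small $v$.
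\begin{enumerate}
\item[$(a)$] If $|\xi|\geq M$, then $\cN[w^+_\xi]\leq(v(\xi)+c_+e^{-|\xi|/4})\,\partial_\xi w^+_\xi$.
\item[$(b)$] Let $0\leq\eta(t)\leq\eta_1$, $\dot\eta\geq-\lambda\eta$, and $\dot\xi\leq v(\xi)+2c_-e^{-|\xi|/4}-K_0\eta$. Then $w:=w^-_{\xi(t)}-\eta(t)\Psi$ satisfies $\partial_tw-\cN[w]\leq-\eta/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b:=v(y)+e^{-|y|/4}\leq2$, and evaluate $\Phi,\Phi'$ at $\xi-y$. On the live tubes outside the gate,
$$\cN[w^\pm_\xi]=b\,\Phi'+N(w^\pm_\xi)-N(\Phi)\mp\e(y)e^{-|y|/4}\big(\tfrac{15}{16}-\tfrac b4\sgn y\big).$$
The difference $N(w^\pm_\xi)-N(\Phi)$ vanishes unless $|\Phi|\leq\frac34$. By~\eqref{eps0}, its modulus is at most $\frac12e^{-|y|/4}\Phi'$. Hence
$$\cN[w^-_\xi]\geq v(y)\Phi'+\tfrac{\e_0}{16}e^{-|y|/4},\qquad
\cN[w^+_\xi]\leq v(y)\Phi'+\big(\tfrac32\Phi'-\tfrac{\e_0}{16}\big)e^{-|y|/4}.$$
We have $|v(y)-v(\xi)|\Phi'\leq Cv\,e^{-|y|}$ and $e^{-|\xi|/4}\Phi'\leq Ce^{-|y|/4}$. Also $|y-\xi|\leq C$ wherever $\frac32\Phi'\geq\e_0/32$. On these tubes we obtain, for $c_-$ small and $c_+$ large, both the inequality in $(a)$ and
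\begin{equation}\label{sub}
\cN[w^-_\xi]\geq(v(\xi)+2c_-e^{-|\xi|/4})\,\partial_\xi w^-_\xi.
\end{equation}
In $S'$ we have $\mp\cN[w^\pm_\xi]\geq\eta_0-Cv$, whatever value $s$ takes in $[-1,1]$ on the live collars. Since $0\leq\partial_\xi w^\pm_\xi\leq C$, both inequalities hold there too if $c_-$ is small.

At the ports, $\partial_y$ must jump upwards for $w^-_\xi$ and downwards for $w^+_\xi$. At a live input port, the slope on the tube side is $-\Phi'(\xi)\pm\e_0/16$, and the slope on the gate side has modulus at most $\e_0/32$. This is right for $w^-_\xi$, and for $w^+_\xi$ if $|\xi|\geq M$. At the output port, the slope on the gate side is within $1$ of $\pm\frac34\Gamma\e_0$, and on the tube side it is $-\Phi'(\xi)\mp\e_0/4$. This is right by the choice of $\Gamma$.

Finally, take $\eta_1\max\Psi\leq\frac1{16}$. Subtracting $\eta\Psi$ lowers $\partial_tw-\cL w$ by at least $\eta/2$. On the live tubes outside the gate it changes $N(w)$ by at most $C\eta$, and only where $|\Phi|\leq\frac34$. There $\partial_\xi w^-_\xi=\Phi'\geq c$, so the change is absorbed by the term $K_0\eta$. Thus~\eqref{sub} gives $(b)$.
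\end{proof}

We may assume that $c_-\leq\lambda$ and $K_0\eta_1\leq c_-$, and we may decrease $\eta_1$ further. Let $Y(t):=v_-t$ for $t<0$ and $Y(t):=v_+t$ for $t\geq0$.

\begin{proposition}\label{pro:front}
For small $v$, equation~\eqref{star} has two solutions: a \emph{passing front}, defined for $t\in\R$, and a \emph{launched front}, defined for $t\geq0$. Both are increasing in $t$ and bounded in $C^1$ uniformly in $v$. With $\ell_*:=C|\log v|$, call \emph{window} at time $t$ the part of the live tubes where $|y-Y(t)|\leq\ell_*$. The following hold for every $L\in[\log^2v,1/v_+]$.
\begin{enumerate}
\item[$(i)$] On the live tubes, $\phi\geq\frac34$ upstream of the window and $\phi\leq-\frac34$ downstream of it. On the idle tubes, $|\phi-\sigma_i|\leq\frac14$.
\item[$(ii)$] In the window, $\partial_t\phi\geq\exp(-C\log^2v)$.
\item[$(iii)$] For the passing front, $|\phi-\Phi(v_-t-y)|\leq Ce^{-cL}$ on the live tubes if $y\leq-L$ and $Y(t)\leq-L$.
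\item[$(iv)$] There are $t_*,\alpha$ with $|\alpha|+|v_+t_*-L|\leq C\ell_*$ such that
$$|\phi-\Phi(v_+t+\alpha-y)|\leq Ce^{-cL}\qquad\text{for }t_*-cL\leq t\leq t_*,\ |y-L|\leq L/4.$$
\item[$(v)$] For the launched front, $\phi(1,\cdot)-\phi(0,\cdot)\geq c$ in $S$. Moreover, for $t\in[0,1]$, $|\phi+\sgn y|\leq2\eta_1\max\Psi$ on the live tubes where $|y|\geq\ell_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step1 \emph{Construction.}
Let $\xi_\pm$ solve $\dot\xi_\pm=v(\xi_\pm)+c_\pm e^{-|\xi_\pm|/4}$, except that $\xi_+$ jumps from $-M$ to $M$. Then $w^+_{\xi_+(t)}$ is a supersolution.

For the passing front, we require $\xi_\pm-v_-t\to0$ as $t\to-\infty$. The solution with datum $w^-_{\xi_-(-n)}$ at time $-n$ is increasing in $t$, because this datum is a stationary subsolution. It lies between $w^-_{\xi_-(t)}$ and $w^+_{\xi_+(t)}$. We let $n\to\infty$ along a subsequence.

For the launched front, we start at time $-1$ from $w^-_0-\eta_1\Psi$, and take $\xi_-(-1)=0$ and $\xi_+(-1)=M$. By Lemma~\ref{lem:barriers}$(b)$ with constant $\xi$ and $\eta$, this datum satisfies $\cN\geq\eta_1/2$. Comparison with time translates then gives
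\begin{equation}\label{start}
\partial_t\phi\geq ce^{-Ct}\qquad\text{in }S,\ t\geq0.
\end{equation}
Since $\dot\xi_-\leq4\lambda$, Lemma~\ref{lem:barriers}$(b)$ also applies to $\xi_-$ and $\eta=\eta_1e^{-\lambda(t+1)}$. Thus in both cases
\begin{equation}\label{trap}
w^-_{\xi_-(t)}-\eta(t)\Psi\leq\phi(t,\cdot)\leq w^+_{\xi_+(t)},
\end{equation}
with $\eta=0$ for the passing front.

The equations for $\xi_\pm$ are linear in $e^{|\xi_\pm|/4}$. For the passing front, $e^{-\xi_\pm/4}=e^{-v_-t/4}-c_\pm/v_-$ as long as $\xi_\pm<0$. So $\xi_\pm$ become nonnegative at times $t_\pm=-4|\log v|/v+O(1/v)$. For the launched front put $t_\pm=-1$. After $t_\pm$,
$$e^{\xi_\pm/4}+c_\pm/v_+=\big(e^{\xi_\pm(t_\pm)/4}+c_\pm/v_+\big)e^{v_+(t-t_\pm)/4}.$$
Using $v_+\leq qv_-$, we deduce that $|\xi_\pm-Y|\leq C|\log v|$ at all times, and that $0\leq\xi_+-\xi_-\leq C$ once $\xi_-\geq\log^2v$. Also $|\xi_\pm-v_-t|\leq Cv^{-1}e^{v_-t/4}$ when $v_-t\leq-8|\log v|$. Properties $(i)$, $(iii)$ and $(v)$ now follow from \eqref{start}, \eqref{trap} and Lemma~\ref{lem:gate}$(b)$.

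\step2 \emph{Proof of $(ii)$.}
The function $\partial_t\phi$ is a positive solution of a linear equation with bounded coefficients. By a chain of Harnack inequalities,
$$\partial_t\phi(t+1,x')\geq e^{-C(1+\operatorname{dist}(x,x')^2)}\,\partial_t\phi(t,x).$$
So it suffices to find, within distance $C\ell_*$ of each point of the window, a point where $\partial_t\phi(t,\cdot)\geq cv$. For the launched front we may assume that $\eta(t)\leq v/(2K_0)$ and $t\geq C\ell_*$, since~\eqref{start} covers the earlier times.

Suppose first that $Y(t)\leq-C_2\ell_*$, with $C_2$ large. By~\eqref{trap}, $\phi$ is within $v^2$ of $\Phi(v_-t-y)$ near $y=Y(t)$, in each live input tube. There the two functions solve the same equation up to $O(v^2)$. Schauder estimates give $\partial_t\phi\geq cv$ at $y=Y(t)$.

Otherwise, the window has diameter at most $C\ell_*$. Put $\eta_2:=v/(2K_0)$. We claim that $\sup_S\partial_t\phi(t,\cdot)>\eta_2/2$. If not, $\phi(t,\cdot)$ is a stationary supersolution of the equation $\partial_{t'}z=\cN[z]-\eta_2/2$. By Lemma~\ref{lem:barriers}$(b)$, the function $w^-_{\xi_-(t)+vt'/2}-\eta_2\Psi$ is a subsolution of this equation. By~\eqref{trap}, it lies below $\phi(t,\cdot)$ at $t'=0$, hence for all $t'>0$. Letting $t'\to\infty$ contradicts $(i)$. This proves the claim.

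Outside the windows, $\partial_t\phi$ solves $\partial_tz=\cL z$, by $(i)$. Lemma~\ref{lem:loc} then gives $\partial_t\phi\leq v^2$ at distance larger than $C\ell_*$ from the window. So the point we need is within that distance.

\step3 \emph{Proof of $(iv)$.}
Let $\overline\phi(t,y)$ be the average of $\phi$ over a section of the output tube, and $\Theta:=\int_D(\phi-\overline\phi)^2$. By the choice of $D$, we have $\partial_t\Theta\leq\partial_{yy}\Theta-b\,\partial_y\Theta-2\Theta$. Hence $\Theta\leq C(e^{-y/2}+e^{-2t})$ for $t\geq0$.

Let $\xi_-(t_1)=L$, so that $t_1\geq L$. By the last estimate, the gradient bound and~\eqref{trap}, there is a function $g(y)$ with
$$\Phi(L-y)\leq g(y)\leq\Phi(L+C-y)\ \text{ on }\R,\qquad|\phi(t_1,\cdot)-g|\leq Ce^{-cL}\ \text{ for }y\geq L/2.$$
Let $\tilde\phi$ solve $\partial_t\tilde\phi=\partial_{yy}\tilde\phi-v_+\partial_y\tilde\phi-\tilde\phi+N(\tilde\phi)$ on $\R$, with $\tilde\phi(t_1)=g$. In the moving frame this is the homogeneous bistable equation. By~\cite{FM} and \cite[Section~3]{Chen}, a solution that starts between two translates of $\Phi$ converges uniformly and exponentially to a translate between them. The constants depend only on the distance between the two translates. Thus
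$$|\tilde\phi-\Phi(v_+t+\alpha-y)|\leq Ce^{-c(t-t_1)},\qquad|v_+t_1+\alpha-L|\leq C.$$
On the other hand, comparison in $\{y>L/2\}$ gives
$$|\phi-\tilde\phi|\leq Ce^{C(t-t_1)}\big(e^{-cL}+e^{-(y-L/2)}\big).$$
We conclude by taking $t_*=t_1+c'L$ with $c'$ small, and $t_1+c'L/2\leq t\leq t_*$.
\end{proof}

Since $N$ is odd, changing all signs gives decreasing fronts with the corresponding properties. Letting $t\to+\infty$ in $(i)$, we also obtain the following.

\begin{corollary}\label{cor:static}
Give signs $\pm1$ to the output and to all $Q$ inputs, so that the output sign is the sum of the input signs. Let $\sigma$ equal these signs on the tubes. Then there is a bounded solution $V$ of $\cL V+\theta\sigma=0$ in $S$ with $\sigma V\geq\frac34$ on all the tubes.
\end{corollary}

\section{Construction of the oscillating solutions}\label{sec:network}

Fix $\delta\in(0,\frac1{10}]$ with $2/(1-2\delta)\leq2+\e$. Since $m$ does not depend on $Q$, we can choose the odd integer $q$ so large that
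$$P:=mQ+1\leq q^{1+\delta/10}.$$
The last parameter is a large integer $k_0$. All indices below are at least $k_0$, and $\ll$ means that the ratio tends to $0$ uniformly as $k_0\to\infty$. Set
$$T:=q^{k_0},\quad v_j:=q^{-(1-\delta)j},\quad L_j:=q^{\delta j/3},\quad R_j:=q^{\delta j/6},\quad J_k:=\big\lceil(2-\tfrac52\delta)k\big\rceil.$$

\subsection{The network}
An \emph{event} is a multiple $n$ of $T$ with $n\geq q^{J_{k_0}}$. It stands for a front of sign $(-1)^n$ that should reach the root at time $n$.

We build a rooted tree whose vertices are gates and whose edges we call \emph{channels}. A gate has the depth of its output channel, and its $Q$ input channels are one level deeper. Each channel $e$ carries a set $E_e$ of events. The root channel has depth $k_0$, carries all events, and is a main channel. The rest is defined by induction.

\begin{itemize}
\item A \emph{main} channel of depth $k$ carries the events $n\geq q^{J_k}$ in one residue class modulo $q^k$. At its upstream gate, these events are sorted by their class modulo $q^{k+1}$. Those with $n\geq q^{J_{k+1}}$ are carried by $q$ main channels. The others are carried by at most $q$ \emph{auxiliary} channels.
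\item We say that this gate, and everything upstream of it except through its main inputs, has \emph{generation} $k$. Within generation $k$ we write $J:=J_{k+1}$. Its events satisfy $q^{J-2}\leq n<q^J$.
\item The events of an auxiliary channel of depth $j<J$ are sorted by their class modulo $q^{j+1}$ among at most $q$ auxiliary channels.
\item An auxiliary channel of depth $J$ carries a single event $n$. It is called a \emph{launching} channel, and its upstream gate a launching gate. One input of this gate is a dead end, the \emph{stub}, with initial sign $(-1)^n$.
\item All remaining inputs are dead ends called \emph{dummies}. They carry no events.
\end{itemize}

Each nonempty $E_e$ is an arithmetic progression of odd difference $q^j$, where $j$ is the depth of $e$. So its events alternate in sign. We give $e$ the initial sign opposite to that of its first event. After an event, the channels that carry it take its sign.

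The dummies have permanent signs. At a launching gate we choose them with sum zero. Any other gate has at least $2q+1$ dummies and at most $2q$ other inputs. Since $Q$ is odd, we can choose the dummies' signs so that initially
\begin{equation}\label{rule}
\text{the output sign is the sum of the input signs.}
\end{equation}
An event changes both sides of~\eqref{rule} by the same amount. So, if the events cross a gate in increasing order, \eqref{rule} persists, and the inputs not involved in an event have sum zero. At a launching gate, \eqref{rule} holds after the event.

A main channel of depth $k$ has length $z_k:=q^{(1-2\delta)k}$. A non-launching auxiliary channel, a stub or a dummy of generation $k$ and depth $j$ has length $P^{J-j}+q^{\delta k}$. The lengths of the launching channels are fixed next. Every channel $e$ of depth $j$ will have length $\ell_e\gg L_{j+1}$.

\subsection{The schedule}
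Let $g$ be a gate of depth $j$ on the path of the event $n$. Let $\phi_{n,g}$ be the front of sign $(-1)^n$ given by Proposition~\ref{pro:front}, with $v_+=v_j$, $v_-=v_{j+1}$ and $L=L_j$. It is the launched front if $g$ is a launching gate, and the passing front otherwise. The live input is the one carrying $n$, or the stub. The idle inputs have the signs left by the events smaller than $n$. Write $\alpha_{n,g}$ and $t^*_{n,g}$ for the numbers in $(iv)$. None of these objects depends on the lengths.

We define passage times $t_{n,g}$, starting from $t_{n,g}:=n$ at the root gate. If a channel $e$ of depth $j$ leads from $g$ to $g'$, we require
\begin{equation}\label{times}
t_{n,g'}=t_{n,g}+(\ell_e-\alpha_{n,g})/v_j.
\end{equation}
By $(iii)$ and $(iv)$, the functions $\phi_{n,g}(t-t_{n,g})$ and $\phi_{n,g'}(t-t_{n,g'})$ then differ by $O(e^{-cL_j})$ on the set
\begin{equation}\label{hand}
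0\leq t_{n,g}+t^*_{n,g}-t\leq cL_j,\qquad|y-L_j|\leq L_j/4,
\end{equation}
where $y$ is measured along $e$ from $g$.

For an event of generation $k$, the time spent outside its launching channel is at most
$$C\sum_{i\leq k}q^{(2-3\delta)i}+C\sum_{k<j<J}(P^{J-j}+q^{\delta k})\,q^{(1-\delta)j}\ll q^{J}.$$
We choose the length of the launching channel so that~\eqref{times} holds with $t_{n,g}=0$ at the launching gate. This length lies in $[q^{\delta J-3},2q^{\delta J}]$.

The time axis of the event $n$ is divided into \emph{stages}, one for each gate of its path. The stage of $g$ ends at $t_{n,g}+t^*_{n,g}$, and the next one starts then. The first stage starts at $0$. A stage of depth $j$ lasts at most $q^{4j}$.

Two events $n<n'$ crossing a gate $g$ of depth $j$ share the path from $g$ to the root. Since $|\alpha|\leq Ci$ at depth $i$,
$$t_{n',g}-t_{n,g}\geq q^j-C\sum_{i\leq j}i/v_i\geq q^j/2.$$
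On the channels adjacent to $g$, the speed is at least $v_{j+1}$, and $v_{j+1}q^j\gg L_{j+1}$. We obtain the following \emph{separation property}:
\begin{equation}\label{sep}
\begin{gathered}
\text{events cross each gate in increasing order, and near depth $j$}\\
\text{the windows of distinct events are at distance $\gg L_j$.}
\end{gathered}
\end{equation}
This remains true if the clock of each event is shifted by a bounded amount.

\subsection{The domain and the equation}\label{sec:domain}
We realise each channel $e$ by tubes $[0,\ell_e]\times D$. A gate has $m$ ports for each input, and a separate copy of the corresponding subtree is attached to each port. Dead ends, including the downstream end of the root tube, are closed by smooth caps.

On the gates we use the operator $\cL_0$. On a tube of depth $j$ we use
$$\cL=\Delta-\big(v_j+e^{-y/4}+e^{-(\ell_e-y)/4}\big)\partial_y-1.$$
The terms absent from $\cL_0$ are cut off in the necks, and the drift is cut off near the caps. The equation is
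\begin{equation}\label{eq}
\partial_tu=\cL u+\theta\,s(x,u),
\end{equation}
where $s$ is the permanent sign on the dummies and $s=N(u)$ on all other tubes. At distance at least $L_j/2$ from the far end of a tube, $\cL$ agrees with the operator of the star up to a drift $O(e^{-cL_j})$.

Gluing the functions $\Psi$ of the gates in the middle of the tubes and multiplying by $2$, we obtain a bounded function, still called $\Psi$, with $\inf\Psi>0$ and $-\cL\Psi\geq1$. Hence all solutions of~\eqref{eq} are bounded, and Lemma~\ref{lem:loc} remains valid.

As the network has no cycles, the drift is the gradient of the logarithm of a weight. So~\eqref{eq} has the form~\eqref{Psa}. From one output port to the next one upstream, the logarithm of the weight changes by $O(v_j\ell_e+e^{-\ell_e/4})$, because the factor $e^8$ lost along the tube is recovered in the gate. For main channels, $v_k\ell_e=q^{-\delta k}$. For the channels of generation $k$, $v_j\ell_e\leq Cq^{-\delta k}$, and a path contains $O(k)$ of them. So the weight is bounded above and below.

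It remains to place the network in $\R^3$. We draw the tubes along disjoint polygonal lines with rounded corners, at mutual distance bounded below.

\emph{The part of generation $k$ attached to a main gate.} We draw it in a vertical plane, by descending induction on the depth. A gate of depth $j$ and its upstream subtrees occupy a rectangle of height $CP^{J-j}$, divided into $P$ equal horizontal bands. The gate lies at the left end of the lowest band. Each other band receives at most one subtree, shifted to the right by $q^{\delta k}$. The subtrees are joined to the gate by nested paths, each made of a horizontal, a vertical and a horizontal segment. Launching tubes are prolonged horizontally. The whole drawing has height $CP^{J-k}\ll z_k$ and width at most $C(kq^{\delta k}+q^{\delta J})\ll s_k:=q^{2\delta k}$.

\emph{The main tubes.} Let $r:=\lceil\sqrt{mq}\,\rceil\leq q^{0.55}$. Label the main gates of depth $k$ by points $p\in\{0,\dots,r^{k-k_0}-1\}^2$, the children of $p$ being among the points $rp+p'$ with $p'\in\{0,\dots,r-1\}^2$. Put the gate $p$ at $(s_kp,z_k)$, with the planar drawing beside it. The tube towards the child $rp+p'$ first rises vertically to height $2z_k$, at a bounded offset proportional to $p'$. It then goes straight to $(s_k(p+p'/r),3z_k)$, then straight to $(s_{k+1}(rp+p'),z_{k+1}-z_k)$, and finally rises vertically. These lines are disjoint, and their slopes are bounded because $s_{k+1}r^{k+1}\ll z_k$. The root tube hangs below the first gate.

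Each line has length comparable to the prescribed $\ell_e$, and the gates take finitely many shapes. Thickening the drawing, we obtain a uniformly smooth domain $\Om$ and a diffeomorphism from the network onto $\Om$ which, like its inverse, has bounded derivatives of all orders. It transforms~\eqref{eq} into a problem~\eqref{Psa} satisfying the standing assumptions.

Generation $k$ and the main tubes of depth $k+1$ lie above the height $z_k-C$. Their volume is at most $C(kP^Jq^{\delta J}+P^kz_k)\leq Cq^{2k}$. Hence $|\Om\cap B_R|\leq CR^{2/(1-2\delta)}\leq CR^{2+\e}$.

\subsection{The barriers}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
\step1 \emph{The initial data.}
Let $V_0$ be the bounded solution of $\cL V_0+\theta\sigma_0=0$, where $\sigma_0$ is given by the initial signs. At distance at least $2L_J$ from the launching gates, set $u_0^\pm:=V_0\pm\eta_1$. Within distance $L_J$ of a launching gate $g$ of the event $n$, let $u_0^+$ be the larger and $u_0^-$ the smaller of $\phi_{n,g}(0,\cdot)$ and $\phi_{n,g}(1,\cdot)$. In between, interpolate both with the same cutoff function.

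By Proposition~\ref{pro:front}$(v)$, $\inf(u_0^+-u_0^-)>0$. So the order interval $[u_0^-,u_0^+]$ contains a nonempty open set $\mathcal O$. We construct a supersolution $\overline u$ with datum $u_0^+$. Reversing all signs gives a subsolution $\underline u$ with datum $u_0^-$.

\step2 \emph{Definition of $\overline u$.}
Let $\omega_j:=\exp(-\sqrt{R_j})$. For large $k_0$,
\begin{equation}\label{omega}
e^{-cR_j}\ll\omega_{j+1}\ll\omega_j,\qquad\omega_j\ll\sqrt{\omega_j}\,e^{-Cj^2},\qquad\sum_{j\geq k_0}q^{4j}\sqrt{\omega_j}\ll1.
\end{equation}
We give each event a clock $\tau_n(t)$, slightly fast for increasing fronts and slightly slow for decreasing ones. Precisely, $\tau_n(0)=1$ if $n$ is even and $\tau_n(0)=0$ if $n$ is odd. While $\tau_n$ is in the stage of a gate $g$ of depth $j$, we set
$$\dot\tau_n=1+(-1)^n\sqrt{\omega_j},\qquad z_n(t):=\phi_{n,g}(\tau_n(t)-t_{n,g}).$$
By~\eqref{omega}, $|\tau_n(t)-t|\leq2$ throughout the stages, so~\eqref{sep} applies.

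We now define a function $\overline s(t,x)$ on the tubes. In the window of $z_n$, in all copies, $\overline s:=N(z_n+\omega_j)$. Elsewhere, $\overline s$ is the sign of the last event whose window has passed the point, or the initial sign if there is none. On the dummies it is the permanent sign.

On the root tube we dispose of the events as follows. The clock of a decreasing front is stopped at the end of its last stage, so its window stays near $y=L_{k_0}$. When the next increasing front reaches $y=L_{k_0}/2$, we delete both windows and set $\overline s=1$ on the whole root tube. Until then these two windows are at distance $\gg R_{k_0}$.

Let $\overline u$ be the bounded solution of the linear problem
$$\partial_t\overline u=\cL\overline u+\theta\,\overline s,\qquad\overline u(0,\cdot)=u_0^+.$$
It is a supersolution of~\eqref{eq} provided that
\begin{equation}\label{goal}
N(\overline u(t,x))\leq\overline s(t,x)\qquad\text{on all tubes other than the dummies.}
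\end{equation}
This is clear where $\overline s=1$. Take any other point $(t,x)$, on a tube of depth $j$. Let $R:=R_j$, and let $\mathcal C$ be the part of $(t-R,t]\times B_R(x)$ with positive times. The ball meets at most one gate, and $\mathcal C$ meets the window of at most one event.

\step3 \emph{Near a front.}
Suppose that $\mathcal C$ meets the window of $n$, or that $t\leq R$ and $x$ is within distance $L_J/2$ of a launching gate of $n$. Let $g$ be the gate of the stage of $n$ at time $t$, and let $i\in\{j-1,j\}$ be its depth. We identify the ball with a part of the star of $g$. On all of $\mathcal C$ we put $z(t'):=\phi_{n,g}(\tau_n(t')-t_{n,g})$, and we let $s_*$ be the value of the function $s$ of~\eqref{star} at $z$. The sign of $\dot\tau_n-1$ is that of $\partial_t\phi_{n,g}$, even if the clock is stopped. Therefore
$$\partial_tz-\cL z\geq\theta s_*+|\dot\tau_n-1|\,|\partial_t\phi_{n,g}|-Ce^{-cR}.$$

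During the stage of $g$, \eqref{sep} and Proposition~\ref{pro:front}$(i)$ show that $\overline s=s_*$ in the ball outside the window. In the window, Proposition~\ref{pro:front}$(ii)$ and~\eqref{omega} give
$$\overline s\leq s_*+\omega_i\max N'\leq s_*+\sqrt{\omega_i}\,|\partial_t\phi_{n,g}|.$$
If part of $\mathcal C$ belongs to the previous stage, then that part lies in the set~\eqref{hand}, read with the clock $\tau_n$. There $\overline s\leq s_*+C\omega_{i+1}$. In all cases,
$$(\partial_t-\cL)(\overline u-z)\leq C\omega_{i+1}\qquad\text{in }\mathcal C.$$
If $t\leq R$, the event is in its first stage, and $\overline u=z$ at time $0$ in the ball. Lemma~\ref{lem:loc} and~\eqref{omega} now give
$$\overline u(t,x)\leq z(t,x)+C\omega_{i+1}+Ce^{-cR}\leq z(t,x)+\omega_i.$$
By the definition of $\overline s$ and Proposition~\ref{pro:front}$(i)$, we have $\overline s(t,x)=N(z(t,x)+\omega_i)$, whether or not $x$ is in the window. This proves~\eqref{goal}.

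\step4 \emph{Away from the fronts.}
In the remaining case, $\overline s$ is independent of time in $\mathcal C$ and takes the values $\pm1$, with $\overline s(t,x)=-1$. If the ball meets a gate, the signs satisfy~\eqref{rule}, and we let $V$ be given by Corollary~\ref{cor:static}. Otherwise we let $V\equiv-1$. Then $V(x)\leq-\frac34$ and $(\partial_t-\cL)(\overline u-V)\leq Ce^{-cR}$ in $\mathcal C$.

If $t\leq R$, the ball is at distance at least $L_J/4$ from the launching gates. Lemma~\ref{lem:loc}, applied to $V_0-V$, and Proposition~\ref{pro:front}$(v)$ then give $u_0^+-V\leq C\eta_1$ in the ball. Hence, for every $t$,
\begin{equation}\label{low}
\overline u(t,x)\leq-\tfrac34+C\eta_1+Ce^{-cR}\leq-\tfrac12.
\end{equation}
The constant multiplying $\eta_1$ depends only on the gate, so the last inequality holds if $\eta_1$ is chosen small and then $k_0$ large. This completes the proof of~\eqref{goal}.

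\step5 \emph{Conclusion.}
Every solution with datum in $\mathcal O$ satisfies $\underline u\leq u\leq\overline u$. Let $x_*$ be a point of the root tube with $y=L_{k_0}/4$. Let $n=iT$ be an event and $|t-n-T/2|\leq T/4$. Since $v_{k_0+1}T\gg L_{k_0+1}$, the event $n$ has completed its last stage and the next event is still far upstream. If $i$ is odd, \eqref{low} gives $u(t,x_*)\leq-\frac12$. If $i$ is even, the corresponding bound for $\underline u$ gives $u(t,x_*)\geq\frac12$. This is~\eqref{osc}.

Suppose that $u(t_l,\cdot)$ converges locally uniformly to a steady state $p$, with $t_l\to+\infty$. By parabolic estimates and uniqueness of bounded solutions, $u(t_l+t,x_*)\to p(x_*)$ uniformly for $t\in[0,3T]$. This contradicts~\eqref{osc}.

For $d>3$, we use the domain $\Om\times\R^{d-3}$, add the Laplacian in the new variables, and keep the same barriers.
\end{proof}

\end{document}
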